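\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\mathbf{e}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Mp}{\mathsf{M}_{p,\Gamma}^{\bullet}}
\newcommand{\Kp}{\mathsf{K}_{p,X}^{\bullet}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Op}{\mathrm{O}^{+}}
\newcommand{\Ot}{\tilde{\mathrm{O}}^{+}}
\newcommand{\Oh}{\hat{\mathrm{O}}^{+}}

\begin{document}

\title{Cohomology of the Borcherds-Gersten complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma attached to an orthogonal modular variety a complex of elliptic modular forms which maps to the Gersten complex. He asked whether its cohomology, and the kernel of the resulting map to higher Chow groups, have finite dimension. We show that both answers are negative for every such variety of dimension at least $2$. Under mild hypotheses on the lattice, we prove finiteness at the two ends of the complex. We also show that allowing all levels does not restore finiteness: it produces infinitely many quadratic identities among logarithmic derivatives of Borcherds products.
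\end{abstract}

\maketitle

\section{Introduction}

There are infinitely many special cycles of each codimension on an orthogonal modular variety, but Borcherds products impose many relations on them. By Zhang \cite{Zh} and Bruinier-Raum \cite{BR}, the coefficients of Kudla's generating series span a finite-dimensional subspace of the Chow group. Ramakrishnan \cite{Ra} asked for a finiteness statement of this kind in higher $K$-theory, and Ma \cite{Ma1} gave the question a precise form.

Let $L_0$ be an even lattice of signature $(2,n)$. Let $\G$ be a subgroup of $\Op(L_0)$ containing the discriminant kernel and $-1$, and put $X=\D/\G$. For $p\le n$, Ma constructs a complex $\Mp$ in degrees $0,\dots,p$ from exterior powers of spaces of weakly holomorphic modular forms. The Borcherds lift maps it to the rational Gersten complex $\Kp$, and so induces
\begin{equation}\label{eq:chow}
H^{p-m}\Mp\to \CH^p(X,m)_{\Q},\qquad 0\le m\le 2 .
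\end{equation}
Two questions are singled out in \cite{Ma1}.
\begin{enumerate}
\item Are the kernel and cokernel of \eqref{eq:chow}, or of its indecomposable version, finite-dimensional, in particular for $p=2$?
\item Is the cohomology of $\Mp$ finite-dimensional?
\end{enumerate}
In this paper we answer both in the negative, with no hypothesis on $L_0$ or $\G$.

\begin{theorem}\label{thm:A}
Let $2\le p\le n$. The kernel of $H^1\Mp\to H^1\Kp$ has infinite dimension.
\end{theorem}

Thus (2) fails for every $m\ge1$, already when $p=m+1$. The kernel of \eqref{eq:chow} is infinite-dimensional for $(p,m)=(2,1)$ and $(3,2)$, and passing to indecomposable cycles only enlarges it.

The classes are explicit. We take a symbol of Borcherds products for a sublattice of index $2$ and form its norm down to $X$. If the poles are chosen suitably, all residues of the norm lie in Ma's complex, although they do not form a boundary there.

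At the two ends of the complex, finiteness does hold. Let $U$ be the hyperbolic plane, and let $a(L_0)$ be the minimal number of generators of $L_0^\vee/L_0$.

\begin{theorem}\label{thm:B}
Let $1\le p\le n$.

(1) Suppose that $n\ge3$ and $L_0$ contains $U$. Then $H^0\Mp$ has finite dimension, and it vanishes if $n>14$. The bound $14$ is sharp.

(2) Suppose that $n\ge 2p+a(L_0)+1$. Then $H^p\Mp$ has finite dimension.
\end{theorem}

Part (2) confirms, in this range, an expectation stated in \cite[\S6.3.1]{Ma1}. For $p=2$ and $n\ge a(L_0)+5$, question (2) is now decided in every degree:

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & $H^0$ & $H^1$ & $H^2$ \\ \hline
dimension & finite ($0$ if $n>14$) & infinite & finite \\ \hline
\end{tabular}
\end{center}

\subsection*{All levels}

The proof of Theorem \ref{thm:A} suggests a repair, namely to admit Borcherds products for all sublattices of finite index. Let $P$ be the $\Q$-span of the divisors on $\D$ of all such products of weight $0$. For $p=2$, the term of degree $0$ would then be $(\wedge^2P)^\G$. Our third result shows that finiteness now fails in this degree.

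\begin{theorem}\label{thm:C}
Suppose that $L_0$ contains $2U$.

(1) The $\Op(L_0)$-invariant elements of $\wedge^2P$ whose residues all vanish form a space of infinite dimension.

(2) If $n\ge4$, there are infinitely many linearly independent invariant elements $\sum_i a_i\,\mathrm{div}(\psi_i)\wedge\mathrm{div}(\psi_i')$ of $\wedge^2P$ such that
\[
\sum_i a_i\; d\log\psi_i\wedge d\log\psi_i'=0 .
\]
\end{theorem}

Such identities therefore exist in arbitrarily large dimension. They come from cancellation among many prime levels.

\subsection*{Related works}

We use Ma's theorem \cite[Theorem 6.2]{Ma1}, his formula for quasi-pullback \cite{Ma2}, and the existence theorem of Borcherds \cite{Bo99} and McGraw \cite{McG}. The kernel of quasi-pullback, which is central here, was considered from another point of view in \cite{Ma3}. The descent in Theorem \ref{thm:B} (2) is modelled on the Fourier-Jacobi arguments of \cite{Zh} and \cite{BR}, where the corresponding finiteness in the Chow group is obtained. The identities in Theorem \ref{thm:C} are analogous to the three-term relations among Siegel units; see \cite{Bru} and \cite{Xu}.

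\subsection*{Further questions}

Our results concern the complex itself. They do not produce new higher Chow cycles, and they do not address the Beilinson conjecture. The following questions are not settled here.
\begin{enumerate}
\item What is the cokernel of \eqref{eq:chow}?
\item Is $H^r\Mp$ finite-dimensional for $2\le r\le p-1$?
\item Do the identities of Theorem \ref{thm:C} hold in $K_2$, modulo symbols with a constant entry?
\end{enumerate}

\subsubsection*{Organization}

In \S\ref{sec:cpx} we recall the complex, and in \S\ref{sec:forms} we prove some facts on its input forms. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in \S\ref{sec:A}, \S\ref{sec:B} and \S\ref{sec:C} respectively.

\section{Borcherds-Gersten complex}\label{sec:cpx}

This section fixes notation, following \cite{Ma1}.

\subsection{Borcherds products}

Let $L$ be an even lattice of signature $(2,n)$ with symmetric domain $\D_L$. We put $Q(x)=-(x,x)/2$ and $A_L=L^\vee/L$. Let $\Ot(L)$ be the kernel of $\Op(L)\to\mathrm{O}(A_L)$, and let $\Oh(L)=\langle\Ot(L),-1\rangle$.

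We consider weakly holomorphic modular forms
\[
f=\sum_{\lambda\in A_L}f_\lambda\e_\lambda=\sum_{\lambda,m}c(\lambda,m)q^m\e_\lambda
\]
of weight $1-n/2$ for the Weil representation $\rho_L$. Those with $c(0,0)\in\Q$ and with $c(\lambda,m)\in\Q$ for $m<0$ form a $\Q$-vector space $M(L)_*$. The subspace $c(0,0)=0$ is denoted by $M(L)$.

For $y\in L^\vee$ we write $f_y=f_{y+L}$ and $c_f(y)=c(y+L,-Q(y))$. The \emph{pole order} $d(f)$ of $f\neq0$ is the least $d$ with $f=O(q^{-d})$.

A primitive sublattice of signature $(2,n-r)$ is said to have \emph{corank} $r$. Those of corank $1$ are the lattices $L_x=x^\perp\cap L$, where $x$ is primitive in $L^\vee$ and $Q(x)>0$. The order of the Borcherds product $\psi(f)$ along $\D_{L_x}$ is
\begin{equation}\label{eq:nu}
\nu_x(f)=\sum_{j\ge1}c_f(jx)
\end{equation}
by \cite[Theorem 13.3]{Bo98}. In particular, $\nu_x(f)=c_f(x)$ if $Q(x)=d(f)$.

The orthogonal projection $L^\vee\to L_x^\vee$ is surjective with kernel $\Z x$. Hence
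\begin{equation}\label{eq:disc}
|A_{L_x}|=2Q(x)\,|A_L| .
\end{equation}
The quasi-pullback $M(L)_*\to M(L_x)_*$ of \cite{Ma2} is given in components by
\begin{equation}\label{eq:qp}
(f|_{L_x})_{y'}=\sum_{y}f_y\,q^{Q(y-y')},\qquad y'\in L_x^\vee ,
\end{equation}
where $y$ runs over the vectors of $L^\vee$ projecting to $y'$. We use the same symbol for its exterior powers.

We shall also use the Eichler criterion \cite[Proposition 3.3]{GHS}. If $L$ contains $2U$, the $\Ot(L)$-orbit of a primitive vector $x$ of $L^\vee$ is determined by $Q(x)$ and $x+L$. In particular, the primitive vectors of $L$ of a given norm form at most $|A_L|$ orbits.

\subsection{The complex}\label{ssec:cpx}

Fix $L_0$ and $\Oh(L_0)\subset\G\subset\Op(L_0)$. For a sublattice $L$ of corank $r$, let $\G_L\subset\Op(L)$ be the image of its stabilizer in $\G$. This group contains $\Oh(L)$, and $\D_L/\G_L$ is the normalization of the special cycle $Z_L\subset X$. The terms of the complex are
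\[
\M^r_{p,\G}=\bigoplus_{L}\,(\wedge^{p-r}M(L))^{\G_L},
\]
where $L$ runs over the $\G$-classes of sublattices of corank $r$.

Let $i_x$ be the contraction with $\nu_x$. The \emph{residue} of an element $\omega$ of the summand $L$ along $L_x\subset L$ is
\begin{equation}\label{eq:res}
\Res_x\,\omega=e_x^{-1}\,(i_x\omega)|_{L_x},
\end{equation}
where $e_x$ is the ramification index of $\D_L\to\D_L/\G_L$ along $\D_{L_x}$. The residue is invariant under the stabilizer of $L_x$ in $\G_L$. The \emph{transfer} from the image of this stabilizer to $\G_{L_x}$ sends it into the summand $L_x$. Transfers are sums over cosets; on $\wedge^0=\Q$ they are multiplications by positive integers. They are transitive for chains of groups.

The boundary $\partial\omega$ is the sum of these transfers over the $\G_L$-classes of $L_x\subset L$. For $L=L_0$ no transfer is involved, so the components of $\partial\omega$ are the residues themselves.

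The Gersten complex has terms $\mathsf{K}^r_{p,X}=\bigoplus_Z K^M_{p-r}\mathbb{C}(Z)\otimes\Q$, where $Z$ runs over the irreducible subvarieties of codimension $r$.

\begin{theorem}[{\cite[Theorem 6.2]{Ma1}}]\label{thm:Ma}
For $p\le n$ we have $\partial\circ\partial=0$, and the maps
\[
f_1\wedge\cdots\wedge f_j\mapsto\{\psi(f_1),\dots,\psi(f_j)\}
\]
define a morphism of complexes $\psi\colon\Mp\to\Kp$.
\end{theorem}

The map \eqref{eq:chow} is the composite with $H^{p-m}\Kp\simeq\CH^p(X,m)_\Q$.

\section{Input forms}\label{sec:forms}

In this section $L$ has signature $(2,n)$ with $n\ge2$. We put $k=1+n/2$, and write $M_k(\rho_L^\vee)$ for the space of holomorphic modular forms of weight $k$ and dual type.

\subsection{Existence}

\begin{lemma}\label{lem:val}
Let $g\ne0$ be a weakly holomorphic modular form of weight $w$ for a representation of $\mathrm{Mp}_2(\Z)$ with finite image. If $g=O(q^s)$, then $12s\le w$.
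\end{lemma}

\begin{proof}
A nonzero component of $g$ is a scalar modular form for a subgroup of finite index. Its expansion at any cusp is a linear combination of the components of $g$, hence is $O(q^s)$. The valence formula gives the assertion.
\end{proof}

It follows that
\begin{equation}\label{eq:val}
d(f)\ge\frac{n-2}{24}\quad(0\ne f\in M(L)_*),\qquad
\dim M_k(\rho_L^\vee)\le\Bigl(\frac{k}{12}+1\Bigr)|A_L| .
\end{equation}

\begin{theorem}[{\cite[Theorem 3.1]{Bo99}, \cite{McG}}]\label{thm:ex}
Let $\sum_{m\le0}c(\lambda,m)q^m\e_\lambda$ be a finite sum with $m\in(\lambda,\lambda)/2+\Z$ and $c(-\lambda,m)=c(\lambda,m)$. It is the non-positive part of a weakly holomorphic form of weight $2-k$ and type $\rho_L$ if and only if
\[
\sum_{\lambda,m}c(\lambda,m)\,b(\lambda,-m)=0
\]
for every $\sum b(\lambda,m)q^m\e_\lambda^\vee\in M_k(\rho_L^\vee)$. This space has a basis with rational Fourier coefficients.
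\end{theorem}

Thus the existence of a form with given rational non-positive part amounts to $\dim M_k(\rho_L^\vee)$ linear conditions over $\Q$. The next lemma gives a bound which is independent of $A_L$.

\begin{lemma}\label{lem:top}
Put $h=(k+2)/6$. For every $x\in L^\vee$ with $Q(x)>h$ there is $f\in M(L)$ with
\[
f=q^{-Q(x)}(\e_{x+L}+\e_{-x+L})+O(q^{-h}).
\]
\end{lemma}

\begin{proof}
By Theorem \ref{thm:ex}, it suffices to show that the coefficients $b(\lambda,m)$ with $0\le m\le h$ and $(\lambda,m)\neq(0,0)$ span the dual of $M_k(\rho_L^\vee)$. Suppose that they all vanish for $g$. If also $b(0,0)=0$, then $g=0$ by Lemma \ref{lem:val}.

Suppose $b(0,0)\ne0$, and put $D=q\,d/dq$. The second Rankin-Cohen bracket \cite{Za}
\[
k\,(g\otimes D^2g+D^2g\otimes g)-2(k+1)\,Dg\otimes Dg
\]
is modular of weight $2k+4$. It vanishes to order greater than $h=(2k+4)/12$, so it is zero. Hence every linear combination $u$ of the components of $g$ satisfies
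\[
k\,uD^2u=(k+1)(Du)^2 .
\]
If $u$ has nonzero constant term, comparison of the lowest terms shows that $u$ is constant. Such $u$ span all the components. So $g$ is a nonzero constant, which is impossible in positive weight.
\end{proof}

\subsection{Injectivity of quasi-pullback}

\begin{proposition}\label{prop:inj}
Let $x$ be primitive in $L^\vee$ with $Q(x)>1/2$. Then the quasi-pullback $M(L)_*\to M(L_x)_*$ is injective. The same holds for its exterior powers.
\end{proposition}

\begin{proof}
Put $t=Q(x)$. Let $y\in L^\vee$ project to $y'$, and put $s=-(x,y)$. Then \eqref{eq:qp} reads
\begin{equation}\label{eq:qp2}
(f|_{L_x})_{y'}=\sum_{j\in\Z}f_{y+jx}\;q^{(s+2tj)^2/4t}.
\end{equation}
Let $f\neq0$, and choose $\lambda$ such that $q^{-d(f)}$ occurs in $f_\lambda$. Since $x$ is primitive in $L^\vee$, we have $(x,L)=\Z$. So we can choose $y\in\lambda$ with $|s|\le1/2$. For $j\ne0$ we then have
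\[
|s+2tj|\ge 2t-1/2>1/2\ge|s| .
\]
Hence the leading term of the summand $j=0$ cannot cancel.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

We fix any sublattice $L_1\subset L_0$ of index $2$ and put $\G_1=\G\cap\mathrm{O}(L_1)$. An element of $\Ot(L_1)$ preserves $L_0$ and acts trivially on $A_{L_0}$. Therefore $\G_1\supset\Oh(L_1)$, and the complex $\M^\bullet_{p,\G_1}$ of the pair $(L_1,\G_1)$ is defined. Let $\phi\colon X_1=\D/\G_1\to X$ be the projection.

\subsection{Split divisors}

We call $x$ \emph{split} if it is primitive in $L_1^\vee$, does not lie in $L_0^\vee$, and has $Q(x)>0$. We write $L_x=x^\perp\cap L_1$.

\begin{lemma}\label{lem:split}
Let $x$ and $x'$ be split.

(1) We have $L_x=x^\perp\cap L_0$.

(2) If $\gamma\in\G$ and $\gamma L_x=L_{x'}$, then $\gamma\in\G_1$.

(3) Split vectors exist, and $Q$ is unbounded on them.
\end{lemma}

\begin{proof}
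The group $\{y\in L_0\mid(x,y)\in\Z\}$ contains $L_1$ and is not $L_0$. Hence
\begin{equation}\label{eq:L1}
L_1=\{y\in L_0\mid(x,y)\in\Z\},
\end{equation}
which gives (1).

The vector $2x$ generates $\Q x\cap L_0^\vee$, and similarly for $x'$. So in (2) we have $\gamma x=\pm x'$, and $\gamma L_1=L_1$ by \eqref{eq:L1}.

For (3), the coset $L_1^\vee\setminus L_0^\vee$ contains a vector with $Q>0$. The primitive vector $x_1$ on its ray is split. Extend $x_1$ to a basis $x_1,x_2,\dots$ of $L_1^\vee$. For large odd $N$ the vector $Nx_1+2x_2$ is split, and its norm tends to infinity with $N$.
\end{proof}

By (1), $L_x$ is a sublattice of corank $1$ in both $L_1$ and $L_0$. By (2), its stabilizers in $\G_1$ and $\G$ are equal, and distinct $\G_1$-classes of such sublattices remain distinct for $\G$. Let $\mathsf{S}\subset\M^1_{p,\G_1}$ be the sum of the summands indexed by split vectors. Each of these is also a summand of $\M^1_{p,\G}$, so we have an inclusion
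\[
\iota\colon\mathsf{S}\hookrightarrow\M^1_{p,\G}.
\]

\begin{lemma}\label{lem:iota}
Let $\eta\in\mathsf{S}$.

(1) If $\partial\eta=0$, then $\partial(\iota\eta)=0$.

(2) We have $\psi(\iota\eta)=\phi_*\psi(\eta)$ in $\mathsf{K}^1_{p,X}$.
\end{lemma}

\begin{proof}
(1) Let $x$ be split. A sublattice $L''$ of corank $1$ in $L_x$ is primitive in both $L_1$ and $L_0$. For such $L''$, let $\tau$ be the transfer from $(\G_1)_{L''}$ to $\G_{L''}$. It maps a summand of $\M^2_{p,\G_1}$ to a summand of $\M^2_{p,\G}$.

Since $(\G_1)_{L_x}=\G_{L_x}$, the two boundary maps on the summand $L_x$ are built from the same residues. These are followed by the transfer to $(\G_1)_{L''}$ in one case and to $\G_{L''}$ in the other. By transitivity, $\partial\circ\iota=\tau\circ\partial$ on $\mathsf{S}$.

(2) The special divisors defined by $L_x$ in $X_1$ and in $X$ have the same normalization $\D_{L_x}/\G_{L_x}$. So $\phi$ identifies their function fields. The Borcherds lift on this summand depends only on the lattice $L_x$.
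\end{proof}

\subsection{The cocycles}

Let $S$ be the set of split vectors with $Q(x)>1/2$. Let $W\subset M(L_1)$ be the space of $\G_1$-invariant forms whose non-positive part is a linear combination of the terms
\[
q^{-Q(x)}\e_{x+L_1},\qquad x\in S .
\]
Let $W'\subset M(L_1)_*$ be the image of the natural map $g\mapsto g{\uparrow}$ on $M(L_0)_*$. Here $(g{\uparrow})_y=g_y$ for $y\in L_0^\vee$, and $(g{\uparrow})_y=0$ otherwise.

\begin{lemma}\label{lem:W}
(1) The space $W$ has infinite dimension.

(2) For every $f\neq0$ in $W$ there is $x\in S$ with $\nu_x(f)\ne0$.

(3) We have $W\cap W'=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:split} (3), there are infinitely many allowed terms. They are permuted by $\G_1$ through a finite group. So their invariant rational combinations form a space of infinite dimension. By Theorem \ref{thm:ex}, those in a subspace of finite codimension come from modular forms. Averaging these forms over $\G_1$ gives (1).

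A nonzero $f\in W$ has nonzero non-positive part by \eqref{eq:val}. Hence there is $x\in S$ with $Q(x)=d(f)$ and $c_f(x)\ne0$. This gives (2) by \eqref{eq:nu}. It also gives (3), because $x\notin L_0^\vee$.
\end{proof}

Let $\omega\in\wedge^pW\subset\M^0_{p,\G_1}$. If a primitive vector $x$ of $L_1^\vee$ with $Q(x)>0$ lies in $L_0^\vee$, then $\nu_x$ vanishes on $W$ by \eqref{eq:nu}. Hence $\partial\omega\in\mathsf{S}$, and we can define
\[
\xi(\omega)=\iota(\partial\omega)\in\M^1_{p,\G}.
\]
Since $\wedge^pW$ has infinite dimension, Theorem \ref{thm:A} follows from the next proposition.

\begin{proposition}
For $p\ge2$, the map $\xi$ induces an injection
\[
\wedge^pW\hookrightarrow\ker\bigl(H^1\Mp\to H^1\Kp\bigr).
\]
\end{proposition}

\begin{proof}
By Theorem \ref{thm:Ma} for $(L_1,\G_1)$ and Lemma \ref{lem:iota} (1), $\xi(\omega)$ is a cocycle. Pushforward by the finite map $\phi$ commutes with the Gersten boundary \cite[Proposition 4.6]{Ro}. So Lemma \ref{lem:iota} (2) gives
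\[
\psi(\xi(\omega))=\phi_*\psi(\partial\omega)=\phi_*\partial\psi(\omega)=\partial\bigl(\phi_*\psi(\omega)\bigr).
\]
Thus the class of $\xi(\omega)$ lies in the kernel.

Suppose that $\xi(\omega)=\partial\omega_0$ with $\omega_0\in\M^0_{p,\G}$. We compare the components at $L_x$ for $x\in S$. By \eqref{eq:res}, the component of $\xi(\omega)$ is a nonzero multiple of $(i_x\omega)|_{L_x}$. The component of $\partial\omega_0$ lies in $(\wedge^{p-1}M(L_0)_*)|_{L_x}$. By \eqref{eq:qp} we have $g|_{L_x}=(g{\uparrow})|_{L_x}$, so this space equals $(\wedge^{p-1}W')|_{L_x}$.

Proposition \ref{prop:inj}, applied to $L_1$, now gives
\[
i_x\omega\in\wedge^{p-1}W\cap\wedge^{p-1}W' .
\]
This intersection is zero by Lemma \ref{lem:W} (3), since $p\ge2$. So $i_x\omega=0$ for all $x\in S$. By Lemma \ref{lem:W} (2), the functionals $\nu_x$ span the dual of any finite-dimensional subspace of $W$. Hence $\omega=0$.
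\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

\subsection{Degree $0$}

Let $\omega\in H^0\Mp$. All residues of $\omega$ vanish. By Proposition \ref{prop:inj}, we have $i_x\omega=0$ for every primitive $x\in L_0^\vee$ with $Q(x)>1/2$. Hence $\omega\in\wedge^pN$, where $N\subset M(L_0)$ is the common kernel of these $\nu_x$.

We claim that $d(f)\le1/2$ for every nonzero $f\in N$. Write $L_0=U\oplus L'$, and let $u,u'$ be the standard isotropic basis of $U$. Suppose that $d(f)>1/2$ and $c(\lambda,-d(f))\neq0$. Represent $\lambda$ by $z\in(L')^\vee$. For a suitable integer $j$, the vector $x=u+ju'+z$ has $Q(x)=d(f)$. It is primitive in $L_0^\vee$, and $\nu_x(f)=c_f(x)\ne0$. This is a contradiction.

Since $n\ge3$, a form is determined by its principal part, by \eqref{eq:val}. So $N$ has finite dimension. If $n>14$, then \eqref{eq:val} gives $d(f)>1/2$ for all $f\ne0$, so $N=0$.

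The following example shows that the bound is sharp, and completes the proof of (1).

\begin{example}
Let $L_0=2U\oplus E_8\oplus D_4$, with negative-definite root lattices, and let $\G=\Oh(L_0)$. Then $n=14$. The three nonzero classes $\lambda_1,\lambda_2,\lambda_3$ of $A_{L_0}$ satisfy $Q(\lambda_i)\equiv1/2$ and $(\lambda_i,\lambda_j)\equiv1/2$ modulo $\Z$ for $i\ne j$. Both standard generators of $\mathrm{SL}_2(\Z)$ act on $\e_{\lambda_i}-\e_{\lambda_j}$ by $-1$. Therefore
\[
f^{(i)}=\eta^{-12}\,(\e_{\lambda_{i+1}}-\e_{\lambda_{i+2}}),\qquad i\in\Z/3,
\]
lie in $M(L_0)$ and span a plane.

The functional $\nu_x$ is nonzero on this plane only if $Q(x)=1/2$. If $Q(x)=1/2$ and $x\in\lambda_i$, its kernel is spanned by $f^{(i)}$. By \eqref{eq:qp2}, each component of $f^{(i)}|_{L_x}$ is either $0$ or
\[
\pm\eta^{-12}\sum_{j\in\Z}(-1)^jq^{(j+1/2)^2/2}=0 .
\]
So $f^{(1)}\wedge f^{(2)}$ is a nonzero element of $H^0\M^\bullet_{2,\G}$.
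\end{example}

\subsection{Degree $p$}

The space $H^p\Mp$ is spanned by the classes $[L'']$ of sublattices of corank $p$. Only finitely many $\G$-classes have $|A_{L''}|$ below a given bound. Indeed, the definite lattice $(L'')^\perp$ then belongs to finitely many isometry classes, and each of these has finitely many embeddings in $L_0$ modulo $\G$. So it suffices to show that, when $|A_{L''}|$ is large, $[L'']$ is a linear combination of classes of smaller discriminant.

Let $\Lambda$ be the orthogonal projection of $L_0$ to $(L'')^\perp\otimes\Q$. It is a definite lattice of rank $p$ with $|\det\Lambda|=|A_{L_0}|/|A_{L''}|$. Let $v$ be a shortest nonzero vector of $\Lambda$, and let $L\subset L_0$ be the inverse image of $\Z v$. Then $L$ has corank $p-1$, and $|A_L|=2Q(v)|A_{L''}|$.

Write $L''=L_x$ with $x$ primitive in $L^\vee$. By \eqref{eq:disc}, we have $Q(x)=1/(4Q(v))$. By Minkowski's theorem, this tends to infinity with $|A_{L''}|$. The constant $h$ of Lemma \ref{lem:top} for $L$ depends only on $n-p$, so we may assume $Q(x)>h$.

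The group $A_L$ is a quotient of $L_0^\vee/L$, so it has at most $a(L_0)+p-1$ generators. The rank of $L$ is
\[
n-p+3\ \ge\ (a(L_0)+p-1)+5 .
\]
Applying \cite[Corollary 1.13.5]{Ni} twice, we find that $L$ contains $2U$.

Take the form given by Lemma \ref{lem:top}, and let $f$ be its average over $\G_L$. Suppose that $x'$ is primitive in $L^\vee$ and $\nu_{x'}(f)\neq0$. Then $Q(x')\le Q(x)$. If equality holds, $x'+L$ lies in the $\G_L$-orbit of $x+L$, so $x'\in\G_Lx$ by the Eichler criterion. Moreover $\nu_x(f)>0$.

By \eqref{eq:disc}, $\partial f$ is therefore a positive multiple of $[L'']$ plus a combination of classes of smaller discriminant. This proves (2). \qed

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

\subsection{Residues}

We regard a divisor in $P$ as an even function on the set of primitive vectors $x\in L_0$ with $Q(x)>0$. Its value at $x$ is its multiplicity along $x^\perp$. An element of $\wedge^2P$ is then an antisymmetric function $\Phi(x,y)$, by the rule
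\[
(D\wedge D')(x,y)=D(x)D'(y)-D'(x)D(y).
\]
Conversely, an antisymmetric function of finite rank belongs to $\wedge^2P$ if all its slices $\Phi(\,\cdot\,,y)$ belong to $P$.

The divisor $\Phi(x,\,\cdot\,)$ does not contain $x^\perp$. Its restriction to $\D\cap x^\perp$ is the \emph{residue} of $\Phi$ at $x$. Up to the factor $e_x$, this is the divisor form of \eqref{eq:res}.

Two distinct hyperplanes $x^\perp$ and $y^\perp$ meet in $\D$ only if $x,y$ span a negative-definite plane. So all residues vanish if
\begin{equation}\label{eq:disj}
\Phi(x,y)=0\quad\text{whenever}\quad (x,y)^2<4Q(x)Q(y).
\end{equation}

\subsection{Construction}

Let $B$ be a large integer. Let $\Sigma$ be the set of squarefree integers in $[1,B]$, and put $\beta=|\Sigma|$, so that $\beta\ge B/2$. A vector $x\in L_0$ with $Q(x)\in\Sigma$ is primitive.

For an odd prime $\ell$, let $E_\ell$ be the space of functions $\varphi\colon\Sigma\times\Sigma\times\Z/\ell\to\Q$ such that
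\[
\varphi(b,a,s)=-\varphi(a,b,s),\qquad\varphi(a,b,-s)=\varphi(a,b,s),\qquad\sum_{s\in\Z/\ell}\varphi(a,b,s)=0 .
\]
Its dimension is $\binom{\beta}{2}\frac{\ell-1}{2}\ge\beta^2\ell/12$. We put
\[
\Phi_\varphi(x,y)=\varphi\bigl(Q(x),Q(y),(x,y)\bigr)
\]
if $Q(x),Q(y)\in\Sigma$, and $\Phi_\varphi(x,y)=0$ otherwise. This function is antisymmetric and $\Op(L_0)$-invariant. It has finite rank, because it depends on $y$ only through $Q(y)$ and $y+\ell L_0$.

\begin{lemma}\label{lem:E}
There is a constant $C$, depending only on $L_0$, and a subspace $E_\ell'\subset E_\ell$ of codimension at most $C\beta\ell^2$ such that $\Phi_\varphi\in\wedge^2P$ for all $\varphi\in E_\ell'$.
\end{lemma}

\begin{proof}
Fix $y\in L_0$ with $Q(y)\in\Sigma$, and put $L^y=\{x\in L_0\mid(x,y)\in\ell\Z\}$. This sublattice has index at most $\ell$, so $|A_{L^y}|\le\ell^2|A_{L_0}|$. Consider the sum
\[
\sum_{a\in\Sigma}\ \sum_{\lambda\in L_0/L^y}\varphi\bigl(a,Q(y),(\lambda,y)\bigr)\,q^{-a}\e_\lambda .
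\]
Put $k=1+n/2$. By Theorem \ref{thm:ex} and \eqref{eq:val}, at most $(k/12+1)\ell^2|A_{L_0}|$ linear conditions on $\varphi$ make this sum the non-positive part of some $f\in M(L^y)$. By \eqref{eq:nu}, the divisor of $\psi(f)$ is then $\Phi_\varphi(\,\cdot\,,y)$.

The space $P$ is stable under $\Op(L_0)$, so it suffices to impose these conditions for one $y$ in each orbit. By the Eichler criterion there are at most $\beta|A_{L_0}|$ orbits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C} (1)]
For $\ell\le\beta/(24C)$, Lemma \ref{lem:E} gives $\dim E'_\ell\ge\beta^2\ell/24$. Let $E$ be the sum of these spaces $E'_\ell$, viewed as functions on $\Sigma\times\Sigma\times\Z$. Periodic functions of mean zero with distinct prime periods have disjoint Fourier spectra, so the sum is direct. Chebyshev's estimate gives
\[
\dim E\ge c\,B^4/\log B
\]
for large $B$, with $c>0$ independent of $B$.

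The map $\varphi\mapsto\Phi_\varphi$ is injective on $E$. Indeed, let $u_i,u_i'$ be standard bases of the two copies of $U$. Then
\[
x=u_1-au_1',\qquad y=u_2-bu_2'+su_1'
\]
satisfy $Q(x)=a$, $Q(y)=b$ and $(x,y)=s$.

Finally we require $\varphi(a,b,s)=0$ for all $a,b\in\Sigma$ and $|s|\le2B$. These are at most $B^2(4B+1)$ linear conditions, and they imply \eqref{eq:disj}. We are left with a space of dimension at least
\[
c\,B^4/\log B-B^2(4B+1),
\]
which tends to infinity with $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C} (2)]
By the Koecher principle, a modular function on $\D$ is determined by its divisor up to a constant. So
\[
\mathrm{div}(\psi)\wedge\mathrm{div}(\psi')\mapsto d\log\psi\wedge d\log\psi'
\]
defines an equivariant linear map $\Phi\mapsto\Omega_\Phi$ from $\wedge^2P$ to meromorphic $2$-forms on $\D$.

The form $\Omega_\Phi$ has logarithmic poles along special divisors and no other poles. Its residue along $x^\perp$ is a rational multiple of the logarithmic derivative of a modular function on $\D\cap x^\perp$, whose divisor is a multiple of the residue of $\Phi$ at $x$.

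Let $\Phi$ be as in (1). Then this function has no zeros or poles. Since $n-1\ge3$, it is constant by the Koecher principle. So $\Omega_\Phi$ is holomorphic in codimension $1$, and hence on all of $\D$.

The $\Op(L_0)$-invariant holomorphic $2$-forms on $\D$ are vector-valued modular forms, and they form a space of finite dimension (see \cite{Ma4}). Thus $\Omega_\Phi=0$ on a subspace of finite codimension in the space of (1).
\end{proof}

\end{document}
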